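# Complete skew-tolerant Gray codes exist in all large dimensions: a disproof of Slater's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary Gray code is *skew-tolerant* if any two consecutive bit changes occur in adjacent positions. Slater conjectured that for $n\ge 7$ no such code contains all $2^n$ words. The largest previously known cyclic codes, due to Sac Himelfarb and Schwartz, contain about 76% of the words for even $n$ and about 85% for odd $n$. We prove that for every $n\ge 3\cdot 10^7$ there is a cyclic skew-tolerant Gray code containing all $2^n$ words.

## 1. Introduction

Let $Q_n$ be the hypercube on $\mathbb F_2^n$. An edge has *direction* $i$ if it changes coordinate $i$. Call a walk *tight* if the directions of any two consecutive edges differ by exactly $1$. For a closed walk this includes the last and first edges. A tight cycle in $Q_n$ is a binary skew-tolerant Gray code, called a $1$-SkTGC in [5]. Let $L(n)$ be the maximum length of such a cycle.

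### Previous results

Slater [6, 7] asked when $Q_n$ has a tight Hamilton path, and conjectured that it has none for $n\ge7$. Tight Hamilton cycles exist for $n=2,3,5$ and do not exist for $n=4,6,7$; see [5]. Other restrictions on consecutive directions were studied by Bultena and Ruskey [2] and by Wilmer and Ernst [8].

Wilson and Blaum [9] constructed skew-tolerant codes of size of order $3^{n/2}$. To our knowledge, the best previous bound is the main theorem of Sac Himelfarb and Schwartz [5]:
$$
L(n)\ge\begin{cases}(0.7604\ldots-o(1))\,2^n,& n\text{ even},\\ (0.8489\ldots-o(1))\,2^n,& n\text{ odd}.\end{cases}
$$
They left open both Slater's conjecture and the question whether $L(n)/2^n\to1$. Complete codes were known when consecutive directions may differ by up to $2$ [5, 8]. Amarilli et al. [1] recently showed how to generate complete codes with bounded jumps using constant delay and constant auxiliary space.

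### The new result

**Theorem.** *For every $n\ge 3\cdot10^7$, the hypercube $Q_n$ has a tight Hamilton cycle. That is, $L(n)=2^n$.*

This determines $L(n)$ exactly for all large $n$ and disproves Slater's conjecture, for cycles as well as paths. For these $n$ it also answers the question in [5] of how few jumps of size $2$ a complete code needs: it needs none.

We have not optimised the threshold, and the range $8\le n<3\cdot10^7$ remains open. Unlike [5], we do not give encoding or decoding algorithms.

### Outline

We first partition a cube into a bounded number of tight cycles, by lifting a tight Hamilton cycle from a linear quotient of the cube. The construction is flexible: every cycle can be made to contain a copy of a prescribed path. We use one such partition in the half $x_n=0$ and another in the half $x_n=1$. They are chosen so that every cycle of the first runs parallel to every cycle of the second along a copy of a fixed 92-vertex path. Two cycles can be merged wherever this happens.

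The general techniques are familiar: lifting from quotients of Cayley graphs [10], absorption [4], and joining cycles along a spanning tree, as in [3]. The proof uses no external theorem and can be checked by hand.

## 2. Notation

Write $Q[l,h]$ for the cube with directions $l,\dots,h$, so that $Q_h=Q[1,h]$. Let $e_i$ be the unit vector in direction $i$. We identify $Q_p\times Q_q$ with $Q_{p+q}$, renumbering the directions of the second factor as $p+1,\dots,p+q$.

The *word* of a walk is its sequence of directions. A path has distinct vertices, and $\overline P$ is the reverse of $P$. A subpath may be traversed in either orientation.

A tight path in $Q[l,h]$ with at least one edge is

- a **cap** if its first and last edges have direction $l$;
- a **riser** if its first edge has direction $l$ and its last edge has direction $h$.

Translates and reverses of caps are caps. A cap has an odd number of edges, so its ends have opposite parity. Since its ends are distinct, we have the following extension rule.

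**(E)** If $V$ is the word of a cap in $Q[l,h]$, then $(l-1)\,V\,(l-1)$ is the word of a cap in $Q[l-1,h]$.

In particular, $1\,2\cdots i\cdots2\,1$ is the word of a cap whose ends differ by $e_i$. We call such caps *elementary*.

We also use the following *splicing* operation. Take two disjoint cycles, one with a segment from $x$ to $y$ and the other with a segment from $x'$ to $y'$. Replace these segments by disjoint paths from $x$ to $x'$ and from $y$ to $y'$ that avoid the rest of both cycles. The result is a single cycle. Hence a family of disjoint cycles becomes one cycle if we splice, at disjoint segments, once for each edge of a spanning tree on the family.

## 3. A cap that splits into two risers

**Lemma 1.** *There is a cap $\Gamma$ in $Q[0,9]$ with $92$ vertices whose vertex set is the disjoint union of two risers, one starting at each end of $\Gamma$.*

*Proof.* Denote a vertex by its support. Thus $024$ means $e_0+e_2+e_4$, and $\varnothing$ is the zero vector. Consider the following six tight paths.

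| Path | Vertices | Word |
|---|---|---|
| $P_1$ | 13579, 013579, 03579, 023579, 02579, 024579, 02479, 024679, 02469, 024689, 02468 | 0123456789 |
| $P_2$ | 0246, 02467, 0247, 02457, 0257, 02357, 0357, 01357, 1357, 357, 2357, 257, 2457, 247, 2467, 246 | 765432101234567 |
| $P_3$ | 2468, 24689, 2469, 24679, 2479, 24579, 245679, 24569, 2459, 249, 29, 239, 39, 139, 0139, 039, 0239, 029, 0249, 02459, 024569, 0245679, 02456789, 0245678, 024567, 02456, 0245, 024 | 987656765432101234567898765 |
| $P_4$ | 02, 023, 03, 013, 13, 3, 23, 2 | 3210123 |
| $P_5$ | 24, 245, 25, 235, 35, 135, 1235, 125, 15, 5, 05, 015, 0125, 01235, 012345, 01234, 0123, 012, 01, 0 | 5432123210123454321 |
| $P_6$ | ∅, 1, 12, 123, 1234, 124, 14, 4, 04 | 12343210 |

By inspection, the $11+16+28+8+20+9=92$ listed vertices are distinct. Put
$$\Gamma=P_1P_2P_3P_4P_5P_6 .$$
The five connecting edges have directions $8,8,4,4,0$, so $\Gamma$ is a cap with ends $13579$ and $04$. The two risers are
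$$P_1\qquad\text{and}\qquad \overline{P_6}\ \overline{P_4}\ \overline{P_5}\ \overline{P_2}\ \overline{P_3}.$$
The four connecting edges of the second have directions $2,2,6,6$. ∎

## 4. Threading many caps into one

**Lemma 2.** *For each $k\ge0$ there are distinct $u_1,\dots,u_{2^k}\in Q_{5k}$ with the following property. Let $C_1,\dots,C_{2^k}$ be caps in $Q_h$, not necessarily disjoint, each starting where the previous one ends. Then some cap in $Q_{5k}\times Q_h$ meets each $\{u_j\}\times Q_h$ exactly in the subpath $\{u_j\}\times C_j$. It has $23(2^k-1)$ edges outside these subpaths. If $k\geq1$, its ends differ in coordinate $1$.*

*Proof.* Let $V,V'$ be cap words in a cube whose lowest direction is numbered $6$. Add five directions $1,\dots,5$ and form the tight word
$$
V*V'=12\,(345\;V\;543)\,212\,(3454345\;V'\;543)\,21 .
$$
It has $23$ new letters. We check that it describes a path, starting with the five new coordinates equal to zero.

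The first bracket is a cap word by (E), and it returns coordinates $3,4,5$ to $000$.

In the second bracket, $3454345$ is a Hamilton path of $Q[3,5]$ from $000$ to $010$. Then $V'$ is traversed with coordinates $3,4,5$ equal to $010$. At the last three vertices these coordinates are $011,001,101$, and the higher coordinates are at the end of $V'$, which differs from its start. So the second bracket is also a cap word.

Let $x,x',x''$ be the values of the coordinates numbered at least $3$ before, between and after the brackets. They are distinct: $x\ne x'$ because they are the ends of a cap, and $x''$ differs from both in coordinate $3$. Writing coordinates $1,2$ first, the walk is
$$
(00,x),\ (10,x),\ (11,\text{first bracket}),\ (10,x'),\ (00,x'),\ (01,\text{second bracket}),\ (00,x''),\ (10,x'').
$$
These vertices are distinct. So $V*V'$ is a cap word, and its ends differ in coordinate $1$. The vertices with prefix $11111$ are exactly those of the $V$-segment. The vertices with prefix $01010$ are exactly those of the $V'$-segment.

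Now induct on $k$, the case $k=0$ being trivial. Take for $V$ and $V'$ the words obtained from the first and second halves of the list of caps. Start the resulting walk at $(0,\text{start of }C_1)$. Since the caps join end to end, each $C_j$ is traversed in its given position in $Q_h$. The letters in the $5k$ new directions do not depend on the caps, so neither do the vertices $u_j$. ∎

**Corollary 3.** *Suppose $(h+1)r\le 2^k$ and $\ell\ge5k$. There are $u_1,\dots,u_r\in Q_\ell$ such that, for any caps $C_1,\dots,C_r$ in $Q_h$, some cap in $Q_\ell\times Q_h$ contains every $\{u_j\}\times C_j$ as a subpath.*

*Proof.* Orient the caps successively. The two ends of $C_{j+1}$ have opposite parity. Hence one of them can be reached from the final vertex of $C_j$ by exactly $h$ coordinate flips, repetitions allowed. Start $C_{j+1}$ at this end, and insert between $C_j$ and $C_{j+1}$ the $h$ elementary caps that perform those flips.

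Append further elementary caps until the list has $2^k$ terms, and apply Lemma 2. The position of $C_j$ in the list depends only on $j$ and $h$, so $u_j$ does not depend on the caps. Finally, apply (E) $\ell-5k$ times. This adds a fixed prefix to every $u_j$. ∎

## 5. A spanning tree of caps

**Lemma 4.** *Let $U$ be a cap in $Q_m$. There is a family $\mathcal T$ of caps in $Q_m$, containing $U$, such that:*

1. *the pairs of ends of its members are the edges of a tree on the vertex set $\mathbb F_2^m$ (these need not be edges of the cube);*
2. *its members can be coloured with $8$ colours so that caps of the same colour are vertex-disjoint.*

*Proof.* Put $\sigma_d=0$ for $d\le4$ and $\sigma_d=e_{d-3}+e_{d-1}$ for $d\ge5$. For $1\le d\le m$ and each $z$ supported on $\{d+1,\dots,m\}$, let $C_{d,z}$ be the elementary cap from $\sigma_d+z$ to $\sigma_d+e_d+z$.

By induction on $d$, the end pairs of the caps with first index at most $d$ form a spanning tree of each translate of $Q[1,d]$. Thus the family of all $C_{d,z}$ satisfies (1).

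The vertices of $C_{d,z}$ are
$$\sigma_d+(e_1+\dots+e_j)+\varepsilon e_d+z\qquad(0\le j\le d-1,\ \varepsilon\in\mathbb F_2).$$
Call $i$ a *break* of a vertex $x$ if $x_i\ne x_{i+1}$. For $d\ge5$, the breaks of $\sigma_d$ among $1,\dots,d-2$ are exactly $d-4,d-3,d-2$. Adding the other terms changes the status of at most one index in this range, namely $j$. So the second smallest break of every vertex of $C_{d,z}$ lies in $\{d-4,d-3,d-2\}$.

Consequently, if $C_{d,z}$ meets $C_{d',z'}$ and $d,d'\ge5$, then $|d-d'|\le2$. Caps with the same $d$ and different $z$ are disjoint. It therefore suffices to use one colour for each $d\le4$, and three further colours for $d\ge5$ according to $d\bmod3$.

Finally, add $U$ with an eighth colour. Its end pair creates a unique cycle in the tree, possibly of length two. Delete another cap of that cycle. ∎

## 6. An absorbing lemma

Let $G$ be a finite vector space over $\mathbb F_2$, and assign a vector $g_i\in G$ to each direction $i$. The $g_i$ need not be independent or distinct. A *walk in $G$* consists of a starting point and a word, where a step in direction $i$ adds $g_i$. Tightness refers to the word. Such walks can be translated and reversed.

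**Lemma 5.** *Let $0\ne a\in G$, let $D\subseteq G$ satisfy $D+a=D$, and let $s,t\in D$. Let $\mathcal P$ be a family of disjoint two-element sets $\{x,x'\}\subseteq D$ with $x+x'\ne a$. Assume*
$$|G|>25\,(|D|+50|\mathcal P|)+600 .$$
*Then there are $g_1,\dots,g_M\in G$, with $M\le|G\setminus D|/2+1$, such that for every union $X$ of members of $\mathcal P$ there are two tight walks satisfying the following:*

- *they go from $s$ to $t$ and from $s+a$ to $t+a$, respectively;*
- *each starts with direction $1$ and ends with direction $M$;*
- *together, their inner vertices are precisely the points of $(G\setminus D)\cup X$, each visited once.*

*Proof.* **Detours.** Given points $v_0,\dots,v_M$, put $g_i=v_{i-1}+v_i$. The walk from $v_0$ with word $12\cdots M$ visits these points in order.

A *block* is a run $J=(q_0,\dots,q_k)$ of consecutive inner points, with $k\in\{3,4\}$. Its *shift* is
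$$\theta=q_0+q_1+q_{k-1}+q_k .$$
Temporarily number the directions within the block by $1,\dots,k$. To *zigzag* the block means to replace $123$ by $1232123$, or $1234$ by $1234321234$. This preserves tightness. Starting from $q_0$, the new word visits $J$, then the point $q_2+q_3+q_4$ if $k=4$, and then $J+\theta$.

Suppose $J$ is immediately followed by a four-point block $J'$ with the same shift, and zigzag both blocks. The walk visits $J$, the extra point if $k=4$, and then $J+\theta$, $J'+\theta$, $J'$. After that it continues as before. We call this the *detour on $JJ'$*. It keeps all the old points and adds $J+\theta$, $J'+\theta$ and, if $k=4$, the point $q_2+q_3+q_4$.

**Two detours for each pair.** Fix $\{x,x'\}\in\mathcal P$ and put $b=x+x'\notin\{0,a\}$. For parameters $d,y,z,w_1,w_2,w_3\in G$, define $25$ points:
$$
\begin{aligned}
K&=(x+d,\ \ x'+d,\ \ y+d,\ \ z+d,\ \ z+b),\\
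K'&=(w_1+d,\ \ w_2+d,\ \ w_3+d,\ \ w_1+w_2+w_3),\\
N&=(z+w_1+w_2,\ \ y+w_1+w_2,\ \ y+z+w_2,\ \ y+z+w_1),\\
N'&=(z+w_1+w_2+b,\ \ y+w_1+w_2+d+b,\ \ y+z+w_1+w_2+w_3,\ \ y+z+w_3+d),\\
E&=(y,\ \ z,\ \ w_1,\ \ w_2),\\
E'&=(y+b,\ \ z+d+b,\ \ w_3,\ \ w_1+w_2+w_3+d).
\end{aligned}
$$
The blocks $K,K'$ both have shift $d$, and the extra point of $K$ is $y+b$. The blocks $N,N'$ both have shift $d'=y+z+w_1+w_2$, and they satisfy $N+d'=E$ and $N'+d'=E'$. Hence
$$
\begin{aligned}
&\text{the detour on }KK'\text{ adds exactly }E\cup E'\cup\{x,x'\},\\
&\text{the detour on }NN'\text{ adds exactly }E\cup E'.
\end{aligned}\tag{1}
$$

**Choice of parameters.** We choose parameters for the pairs one at a time, so that all $25|\mathcal P|$ points lie outside $D$ and in distinct cosets of $\{0,a\}$. At each stage, $D$ together with the cosets already used has at most $|D|+50|\mathcal P|$ elements.

Choose the six parameters independently and uniformly from $G$. Each of the $25$ displayed points is uniformly distributed. The sum of any two is either uniformly distributed or identically $b$. So the probability of failure is at most
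$$\frac{25(|D|+50|\mathcal P|)+2\binom{25}{2}}{|G|}<1 .$$

**The walks.** Let $v_1,\dots,v_{M-1}$ list the blocks $KK'NN'$ of each pair in turn, followed by one point from each coset $\{v,v+a\}\subseteq G\setminus D$ that contains none of the $25|\mathcal P|$ chosen points. Put $v_0=s$ and $v_M=t$. These points define the $g_i$, independently of $X$.

Let $R$ consist of $v_1,\dots,v_{M-1}$ and the points of all the lists $E,E'$. Then $G\setminus D$ is the disjoint union of $R$ and $R+a$. This gives the bound on $M$.

Let $W_X$ be the walk from $s$ that takes the detour on $KK'$ for each pair contained in $X$, and the detour on $NN'$ for every other pair. By (1), its inner vertices list $R\cup X$ without repetition. The required walks are $W_X$ and $W_\varnothing+a$. ∎

## 7. A flexible partition into tight cycles

Let $\Gamma^-$ be the copy of $\Gamma$ in $Q_{10}$ obtained by renaming direction $j$ as $10-j$. Both of its end edges have direction $10$.

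**Proposition 6.** *There is an integer $c$ with $10<c<2^{21}$ that has the following property. For every $m\ge1$ and every cap $U$ in $Q_m$, the vertices of $Q_c\times Q_m$ can be partitioned into tight cycles, each of which contains as subpaths:*

*(a) a translate of $\Gamma^-$ lying in $Q_c\times\{u\}$, for every $u\in Q_m$;*

*(b) the path $\{x\}\times U$, for some $x\in Q_c$.*

*Proof.* Steps 1 and 2 define $c$ and a linear map $\varphi:\mathbb F_2^c\to G$, independently of $m$ and $U$. Steps 3 and 4 construct a tight closed walk that visits every point of $G\times Q_m$ once. Step 5 lifts this walk.

**Step 1: eight sockets.** In $Q_6$, again denoting vertices by their supports, consider the cap
$$C=(\varnothing,1,12,123,1234,12345,1235,125,15,5)$$
and the two disjoint risers
$$
(\varnothing,1,12,123,1234,12345,123456),\qquad
(5,15,125,1235,135,35,235,25,245,24,246).\tag{2}
$$
The three words are $123454321$, $123456$ and $1232123456$. The risers start at the two ends of $C$. They cover the vertices of $C$ and four *extra pairs*:
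$$\{123456,246\},\quad\{135,35\},\quad\{235,25\},\quad\{245,24\}.$$
The first pair consists of the final vertices of the risers, which we call the *ports*.

Apply Lemma 2 with $k=3$ to the eight caps $C,\overline C,\dots,C,\overline C$. This gives a cap $S$ in $Q_{15}\times Q_6=Q_{21}$ with $8\cdot9+23\cdot7+1=234$ vertices.

Call the eight copies of $C$ in $S$ its *sockets*. Each socket lies in its own copy of $Q_6$, which contains no other vertex of $S$. So the $32$ extra pairs of the sockets are disjoint from each other and from $S$. Let $p_i,p_i'$ be the ports of socket $i$.

**Step 2: the quotient.** Let $G=\mathbb F_2^{22}$, and regard $Q_{21}$ as the hyperplane $x_{22}=0$. Write the ends of $S$ as $t$ and $t+a$. By Lemma 2, the first coordinate of $a$ is $1$.

Choose an injective linear map $\iota:\mathbb F_2^{10}\to\mathbb F_2^{21}$ that sends the sum of the two ends of $\Gamma^-$ to $a$. Then $\Gamma_G=\iota(\Gamma^-)+e_{22}$ is disjoint from $Q_{21}$, and its ends have the form $s,s+a$.

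Let $T$ consist of the vertices of $\Gamma_G$, of $S$, and of the $32$ extra pairs. Thus $|T|=92+234+64=390$. Put $D=T\cup(T+a)$.

The set $D\setminus T$ has even size. No two of its points differ by $a$, because $(D\setminus T)+a\subseteq T$. Partition it into pairs, and let $\mathcal P$ consist of these pairs and the $32$ extra pairs. The two points of an extra pair agree in coordinate $1$, so they do not differ by $a$ either.

We have $390\le|D|\le780$ and $|\mathcal P|\le195+32=227$. Since
$$25(780+50\cdot227)+600=303850<2^{22},$$
Lemma 5 supplies $g_1,\dots,g_M$ with $M\le2^{21}-194$. Put $c=10+M+21<2^{21}$, and define $\varphi:\mathbb F_2^c\to G$ by
$$
\varphi(e_i)=\iota(e_i)\ \ (1\le i\le10),\qquad
\varphi(e_{10+i})=g_i\ \ (1\le i\le M),\qquad
\varphi(e_{10+M+i})=e_i\ \ (1\le i\le21).
$$
Let $\Phi=\varphi\times\mathrm{id}:Q_c\times Q_m\to G\times Q_m$. In $G\times Q_m$, a step in direction $i$ adds $\Phi(e_i)$. The directions are now used as follows.

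| Directions | Used by |
|---|---|
| $1,\dots,10$ | $\Gamma_G$ |
| $11,\dots,10+M$ | the walks of Lemma 5 |
| $11+M,\dots,c$ | $S$ and the risers of its sockets |
| $c+1,\dots,c+m$ | caps in $Q_m$ |

**Step 3: one cyclic sequence in each fibre.** Take the family $\mathcal T\ni U$ from Lemma 4, with colours $1,\dots,8$. Fix $u\in Q_m$. It lies on at most one cap of each colour. Call socket $i$

- *open at $u$* if $u$ is an end of a cap of colour $i$;
- *reserved at $u$* if $u$ is an inner vertex of a cap of colour $i$;
- *idle at $u$* otherwise.

Form $S_u$ from $S$ by replacing each open socket with its two risers (2), joined by a temporary edge between the two ports. Call this temporary edge a *jump*.

Let $X_u$ be the union of $D\setminus T$, all four extra pairs of each idle socket, and the three non-port pairs of each reserved socket. Take the two walks that Lemma 5 gives for $X_u$, and concatenate:

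1. $\Gamma_G$, from $s+a$ to $s$;
2. the first walk, from $s$ to $t$;
3. $S_u$, from $t$ to $t+a$;
4. the reverse of the second walk, from $t+a$ to $s+a$.

The resulting cyclic sequence omits the ports of the reserved sockets and visits every other point of $G$ exactly once.

It is tight away from the jumps. At $s$ and $s+a$ the adjacent directions are $10$ and $11$. At $t$ and $t+a$ they are $10+M$ and $11+M$. The risers of an open socket start with the same direction as the end edges of the socket they replace. Both steps adjacent to a jump have direction $c$.

Place this cyclic sequence in $G\times\{u\}$.

**Step 4: joining the fibres.** Let $F\in\mathcal T$ have colour $i$ and ends $u,u'$. Delete the jumps of socket $i$ in the fibres over $u$ and $u'$, and insert the two paths
$$\{p_i\}\times F\qquad\text{and}\qquad\{p_i'\}\times F .$$
Their end edges have direction $c+1$, so all four junctions are tight.

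Do this for every $F\in\mathcal T$. Every jump is deleted exactly once. The inner vertices of the inserted paths are exactly the ports omitted in Step 3, each used once. These operations are splices along a spanning tree.

We obtain one tight closed walk $H$ that visits every point of $G\times Q_m$ exactly once. It contains $\Gamma_G\times\{u\}$ for every $u$. It also contains $\{p_i\}\times U$, where $i$ is the colour of $U$.

**Step 5: lifting.** Orient $H$, and let $\delta(v)$ be the direction in which it leaves $v$. On $Q_c\times Q_m$ define
$$\tau(\xi)=\xi+e_{\delta(\Phi(\xi))}.$$
Then $\Phi(\tau(\xi))$ is the successor of $\Phi(\xi)$ on $H$. If $\tau(\xi)=\tau(\xi')$, it follows that $\Phi(\xi)=\Phi(\xi')$, and hence that $\xi=\xi'$. So $\tau$ is a permutation.

Each orbit of $\tau$ projects to a positive whole number of rounds of $H$, with the same directions. Each orbit is therefore a tight cycle, and it contains a lift of every segment of $H$. A lift of $\Gamma_G\times\{u\}$ is a translate of $\Gamma^-$ in $Q_c\times\{u\}$. A lift of $\{p_i\}\times U$ has the form $\{x\}\times U$. This proves (a) and (b). ∎

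## 8. Proof of the Theorem

Let $c$ be as in Proposition 6 and let $n\ge3\cdot10^7$. Put $k=2c+21$ and $\ell=n-1-2c$. Since $c<2^{21}$ and $12\cdot2^{21}+106<3\cdot10^7$, we have
$$(c+1)4^c\le2^k\qquad\text{and}\qquad \ell\ge10c+105=5k.\tag{3}$$
Write $Q_{n-1}=Q_c\times Q_\ell\times Q_c$. Let $\Gamma^+$ be the copy of $\Gamma$ obtained by renaming direction $j$ as $n-10+j$. The reflection $i\mapsto n-i$ of the directions of $Q_{n-1}$ preserves tightness and takes $\Gamma^-$ to $\Gamma^+$.

**The first partition.** Apply Proposition 6 with $m=\ell+c$ and any cap, and reflect the result. This gives a partition $\mathcal A$ of $Q_{n-1}$ into tight cycles. By (a), for every $(x,u)\in Q_c\times Q_\ell$, every $A\in\mathcal A$ contains a translate of $\Gamma^+$ lying in $\{(x,u)\}\times Q_c$. Since the cycles are disjoint, $|\mathcal A|\le2^c$.

**The second partition.** By (3), Corollary 3 applies with $h=c$ and $r=2^c|\mathcal A|$. Index the vertices it provides as
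$$u_{x,A}\in Q_\ell\qquad(x\in Q_c,\ A\in\mathcal A).$$
These vertices are fixed before the caps are chosen.

For each $(x,A)$, choose a translate $\Gamma_{x,A}$ of $\Gamma^+$ that is a subpath of $A$ and lies in $\{(x,u_{x,A})\}\times Q_c$. Its projection to the last factor is a copy of the cap $\Gamma$ in the ten highest directions of $Q_c$. By repeated use of (E), this projection is a subpath of a cap $C_{x,A}$ in $Q_c$.

Corollary 3 gives a cap $U$ in $Q_\ell\times Q_c$ containing every $\{u_{x,A}\}\times C_{x,A}$. Apply Proposition 6 to this $U$, without reflecting, and call the resulting partition $\mathcal B$.

By (b), each $B\in\mathcal B$ contains $\{x_B\}\times U$ for some $x_B\in Q_c$. It therefore contains $\Gamma_{x_B,A}$ for every $A\in\mathcal A$. Thus **every $A\in\mathcal A$ and every $B\in\mathcal B$ have a common subpath $\Gamma(A,B)=\Gamma_{x_B,A}$ that is a translate of $\Gamma^+$.** These subpaths are vertex-disjoint for distinct pairs $(A,B)$, because $\mathcal A$ and $\mathcal B$ are partitions.

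**Merging.** Place $\mathcal A$ in the half $x_n=0$ of $Q_n$ and $\mathcal B$ in the half $x_n=1$. Together they partition $Q_n$ into tight cycles.

Consider a pair $(A,B)$. By Lemma 1, the vertex set of $\Gamma(A,B)$ splits into two tight paths $R_1,R_2$. They start at its two ends with direction $n-10$, and they finish with direction $n-1$. Delete the segments $\Gamma(A,B)\times\{0\}$ and $\Gamma(A,B)\times\{1\}$. For $j=1,2$, insert the path consisting of
$$R_j\times\{0\},\qquad\text{an edge in direction }n,\qquad \overline{R_j}\times\{1\}.$$

The two new paths are tight and disjoint, and they cover exactly the vertices of the deleted segments. At each of the four ends, the new edge has the same direction $n-10$ as the edge it replaces. This operation is therefore a splice that preserves both tightness and the set of covered vertices.

Perform it for each edge $AB$ of a spanning tree of the complete bipartite graph with parts $\mathcal A$ and $\mathcal B$. The result is a single tight cycle through all $2^n$ vertices of $Q_n$. ∎
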